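\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\bI}{\mathbb I}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}\newcommand{\sC}{\mathsf C}\newcommand{\sS}{\mathscr S}
\newcommand{\sW}{\mathscr W}\newcommand{\fm}{\mathfrak m}\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}\newcommand{\fg}{\mathfrak g}\newcommand{\fz}{\mathfrak z}
\newcommand{\ol}{\overline}\newcommand{\wh}{\widehat}\newcommand{\sm}{\setminus}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Gal}{Gal}
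\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\unr}{unr}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\St}{\mathrm{St}}\newcommand{\Iw}{\mathrm{Iw}}\newcommand{\an}{\mathrm{an}}

\title{Integral simple $\cL$-invariants for $\GL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $L/\Q_p$ be finite. Ding proved that the simple $\cL$-invariants of Breuil and of Fontaine--Mazur agree for $\GL_n(L)$. We prove an integral form of this theorem, valid modulo $p$, modulo $p^m$ and in families. To the Kummer classes of a Galois representation of Steinberg type we attach an explicit smooth representation of $\GL_n(L)$. Under a hypothesis on the residual representation, and with no condition on the monodromy, we show that it is exactly the largest subrepresentation of the corresponding Hecke eigenspace built from generalized Steinberg representations. In arbitrary weight, its locally analytic version enlarges Ding's representation, and we show that it embeds in the space of $p$-adic automorphic forms.
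\end{abstract}

\section{Introduction and notation}
\noindent The $p$-adic Langlands program predicts that the extension classes inside a local Galois representation can be found in the $\GL_n(L)$-action on Hecke eigenspaces. For a non-critical semi-stable $\rho_L:\Gal_L\to\GL_n(E)$ with $N^{n-1}\neq0$, Ding \cite{D} found there the extensions between consecutive steps of the triangulation. In this paper we do so without inverting $p$, and we determine the whole part of the eigenspace made of generalized Steinberg representations. Here $L/\Q_p$ has degree $d$, and $E/\Q_p$ is a sufficiently large finite extension with ring of integers $\cO$, uniformizer $\varpi$ and residue field $k$. We assume $n\ge2$ and $p\nmid 2n$, and put $G=\GL_n(L)$, $\Delta=\{1,\dots,n-1\}$.

\subsection*{Fontaine--Mazur simple $\cL$-invariants}
\noindent Fix an unramified character $\eta:L^\times\to\cO^\times$, and let $\varepsilon$ be the cyclotomic character. A representation of $\Gal_L$ over a complete noetherian local $\cO$-algebra $A$ is \emph{of Steinberg type} if it has a stable flag with graded pieces $\eta,\eta\varepsilon^{-1},\dots,\eta\varepsilon^{1-n}$. Its consecutive extensions give Kummer classes, well defined up to units,
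\[\kappa_i\in H^1(L,A(1))=\wh{L^\times}\otimes_{\Z_p}A\qquad(i\in\Delta),\]
where $\wh{L^\times}$ is the $p$-adic completion. For $A=\cO$ and $\val_L(\kappa_i)\ne0$ for all $i$, these are the lattices in the representations of weight $\lambda=0$ considered in \cite{D}, and
$\cL(\rho_L)_i=\{\psi\in\Hom(L^\times,E):\psi(\kappa_i)=0\}$.

We fix $\ol r:\Gal_L\to\GL_n(k)$ of Steinberg type, with Kummer classes $\ol\kappa_i$.

\begin{hypothesis}\label{hyp}
We have $\zeta_p\notin L$, and one of the following holds:

(a) $\ol\kappa_i\neq0$ for all $i\in\Delta$;

(b) $L\neq\Q_p$ and $[L(\zeta_p):L]\ge n$.
\end{hypothesis}
\noindent Condition (a) is the analogue of the non-splitness assumed in \cite{D}. It allows peu ramifi\'e extensions. In (b), $\ol r$ is arbitrary and may be semisimple.

\subsection*{Breuil's simple $\cL$-invariants}
\noindent For $J\subseteq\Delta$ let $v_J$ be the smooth generalized Steinberg representation over $\cO$, so that $v_\emptyset=\St$ and $v_\Delta=\cO$. Put $v_J(k)=v_J\otimes k$. Let $\sS$ be the category of smooth $\cO[G]$-modules which are unions of finite length subrepresentations with all constituents among the $v_J(k)$.

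In \S\ref{sec:cons} we define explicit cocycles $c_i$. For $A$ of finite cardinality and $\psi\in\Hom(L^\times,A)$, they give an extension $\Sigma_i(\psi)=(\St\oplus v_{\{i\}})\otimes A$, with action
\[g*(\phi',\phi)=\big(g\phi'+\psi(c_i(g))\,g\phi,\ g\phi\big).\]
More generally, for an $A$-module $W$ which is $\varpi$-power torsion, they give a representation
\[\sC(\kappa,W)=\bigoplus_{J\subseteq\Delta}v_J\otimes W_J(\kappa)\]
in $\sS$. Here $W_J(\kappa)$ consists of the multi-additive maps $(L^\times)^J\to W$ which kill $\kappa_j$ in the $j$-th variable for each $j\in J$. The sum is direct only as a sum of modules.

\subsection*{Local-global compatibility}
\noindent Let $\Pi_\infty$ be the patched Banach representation of \cite{CEG} attached to $\ol r$, as in \cite[\S4.1]{D}. It has a unit ball $\Pi_\infty^\circ$ and an action of the patched deformation ring $R_\infty$. Put
\[\pi=(\Pi_\infty/\Pi^\circ_\infty)\otimes\eta^{-1}\circ\det,\qquad W=\Hom_G(\St,\pi).\]
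Our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Let $I\subsetneq R_\infty$ be any ideal such that the tautological lift of $\ol r$ over $A=R_\infty/I$ is of Steinberg type, with Kummer classes $\kappa_i$.

(1) The evaluation map $\St\otimes W[I]\to\pi[I]$ extends uniquely to a $G$-equivariant map
\[\sC(\kappa,W[I])\longrightarrow\pi[I],\]
and this map is $A$-linear and injective.

(2) Suppose $A$ is finite, and let $i\in\Delta$, $\psi\in\Hom(L^\times,A)$. An $A[G]$-linear map $f:\St\otimes A\to\pi[I]$ extends to $\Sigma_i(\psi)$ if and only if $\psi(\kappa_i)f=0$.

(3) The image of the map in (1) is the largest subrepresentation of $\pi[I]$ lying in $\sS$.
\end{theorem}

\noindent As $\St$ is finitely generated, $W$ is non-zero as soon as $\St\otimes\eta\circ\det$ embeds in some eigenspace of $\Pi_\infty$, as happens in the situation of \cite{D}. Then all the $W[I]$ are non-zero. For the maximal ideal $\fm$ of $R_\infty$, $\pi[\fm]$ is, up to twist, the Hecke eigenspace of mod $p$ automorphic forms on a definite unitary group, and we get:

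\begin{corollary}
Assume Hypothesis \ref{hyp}. The largest subrepresentation of $\pi[\fm]$ in $\sS$ is a direct sum of $\dim_kW[\fm]$ copies of $\sC(\ol\kappa,k)$. If it is non-zero, it determines each $\ol\kappa_i$ up to a scalar. In case (a), $v_J(k)$ has multiplicity $d^{|J|}$ in $\sC(\ol\kappa,k)$, which thus has length $(d+1)^{n-1}$.
\end{corollary}

The construction also strengthens \cite[Thm.~1.2]{D} in its original setting, where the weight $\lambda$ and the residual representation are arbitrary. In \S\ref{sec:an} we define a locally analytic representation $\sC(\alpha,\lambda,\cL)$ with graded pieces $v^{\an}_{\ol P_J}(\alpha,\lambda)\otimes\bigotimes_{j\in J}\cL_j$ for all $J\subseteq\Delta$. Ding's $\tilde\Sigma(\alpha,\lambda,\cL)$ lies in the part $|J|\le1$.

\begin{theorem}\label{mainan}
Let $\rho_L$ be non-critical and semi-stable with $N^{n-1}\neq0$, appearing on the patched eigenvariety, and let $\alpha,\lambda,\wh\Pi(\rho_L)$ be as in \cite[\S4.2]{D}. Every embedding $\St_n^\infty(\alpha,\lambda)\hookrightarrow\wh\Pi(\rho_L)$ extends uniquely to $\sC(\alpha,\lambda,\cL(\rho_L))$, and the extension is injective.
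\end{theorem}

\noindent The equality of $\cL$-invariants for modular curves is due to Breuil \cite{Br10}. After \cite{D}, it was extended to higher $\cL$-invariants for $\GL_3(\Q_p)$ by Breuil and Ding \cite{BD}, and to parabolic and other semi-stable cases by He \cite{He1,He2}. Automorphic $\cL$-invariants are treated in \cite{Geh,GR,BGW}, and higher extensions of the $v^{\an}_{\ol P_J}$ in \cite{Qi}. These comparisons have coefficients in a field of characteristic zero. Extensions like $\Sigma_i(\psi)$ with more general coefficients appear in \cite{Sp,BG,Geh}. Part (3) of Theorem \ref{main} is in the spirit of the conjecture of Breuil and Herzig \cite{BH} on ordinary parts, whose genericity hypothesis excludes our $\ol r$.

We do not prove Theorem \ref{main} for every $\ol r$ of Steinberg type. The cases left out are $\zeta_p\in L$, and a vanishing $\ol\kappa_i$ when $L=\Q_p$ or $[L(\zeta_p):L]<n$.

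\subsection*{Sketch of the proof}
\noindent As in \cite{D}, we produce extensions by inducing infinitesimal families of eigenvectors. Two inputs of \cite{D} are missing: the deformation space need not be smooth, and the Galois side does not prevent $v_J(k)$, $J\ne\emptyset$, from embedding in $\pi$.

We show that the ordinary deformation ring is cut out by one quadric for each simple root. We then prove that the patched ordinary module is flat over it (Theorem \ref{free}), by applying the acyclicity lemma to complexes of parahoric invariants. This gives an Ihara lemma at $p$ (Corollary \ref{ihara}), and parts (1) and (2) follow. Part (3) is reduced to a computation of $H^1$ for Levi subgroups, which uses Moore's theorem on central extensions of $\SL_m(L)$.

\subsection{Notation}
\noindent Let $\varpi_L$ be a uniformizer of $L$ and $q$ the cardinality of its residue field. Class field theory sends $\varpi_L$ to a geometric Frobenius. Let $K=\GL_n(\cO_L)$, and $H^\circ=H\cap K$ for $H\subseteq G$. Let $B=TN$ be the upper triangular Borel subgroup. For $J\subseteq\Delta$, let $P_J=L_JN_J\supseteq B$ be the standard parabolic, $\ol P_J$ its opposite, and $Z_J$, $\sW_J$ the centre and Weyl group of $L_J$. We often write $i$ for $\{i\}$.

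For $1\le j\le n$ put $\omega_j(t)=t_1\cdots t_j$, and let $(\beta_j)$ be the dual basis of cocharacters of $T$. Thus $\beta_j$ is a simple coroot for $j\in\Delta$. Put $z_j=\diag(\varpi_L1_j,1_{n-j})$. Inductions are unnormalized, with $G$ acting by right translation. Group cohomology uses continuous cochains.

An element $z\in Z_J$ with $zN_J^\circ z^{-1}\subseteq N_J^\circ$ acts on $H^*(N_J^\circ,V)$ by $h_z=\mathrm{cores}\circ z$. For $V$ torsion and locally admissible, $\Ord_{P_J}V$ is the summand of $V^{N_J^\circ}$ cut out by $\lim h_z^{m!}$, where $z=\prod_{j\in\Delta\sm J}z_j$. This functor is left exact. For $U$ locally admissible, evaluation on the functions supported on $\ol P_JN_J^\circ$ and constant on $N_J^\circ$ gives \cite[I, Thm.~4.4.6]{EmO}
\begin{equation}\label{adj}
\Hom_G(\Ind_{\ol P_J}^GU,V)\cong\Hom_{L_J}(U,\Ord_{P_J}V).
\end{equation}

\section{Breuil's simple $\cL$-invariants}
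\noindent This section is purely local. We construct $\sC(\kappa,W)$, and study its socle and its extensions.

\subsection{Preliminaries}
\noindent Put $i_J=C^\infty(\ol P_J\backslash G,\cO)$ and $v_J=i_J/\sum_{j\notin J}i_{J\cup j}$. The characteristic function $\phi_J$ of $\ol P_JN_J^\circ$ generates $i_J$. A superscript $J$ denotes the analogous object for the group $L_J$. We use the following facts.
\begin{itemize}
\item[(S1)] As a $B$-module, $v_J$ is a finite successive extension of modules $C_c^\infty(\mathscr X,\cO)$, with $\mathscr X$ a Schubert cell. In particular it is $\cO$-free \cite[\S4]{SS}.
\item[(S2)] The $v_J(k)$ are admissible, absolutely irreducible and pairwise non-isomorphic. The constituents of $i_J\otimes k$ are the $v_{J'}(k)$ with $J'\supseteq J$, each occurring once \cite{GK}.
\item[(S3)] $\Ord_{P_J}v_{J'}(k)$ is $v^J_{J'}(k)$ if $J'\subseteq J$, and is zero otherwise \cite{AHV}.
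\end{itemize}
We call $V\in\sS$ \emph{degenerate} if $\St(k)$ is not a constituent of $V$. For $S\subseteq\Delta$, the formula
\[\ell_S(\phi)=\sum_{w\in\sW_S}\sgn(w)\phi(w)\]
defines a $T$-invariant linear form on $v_{\Delta\sm S}$, and on $v^J_{J\sm S}$ if $S\subseteq J$.

\subsection{Extensions of smooth representations, I}\label{sec:cons}
\noindent Consider the $j\times j$ minors of the first $j$ rows of $g\in G$. Let $\tau_j(g)$ be the lexicographically first one of maximal absolute value. The map $\tau_j:G\to L^\times$ is continuous and $\tau_j(K)\subseteq\cO_L^\times$. Left multiplication by an element of $\ol P_{\Delta\sm j}$ multiplies $\tau_j$ by the determinant of its upper left $j\times j$ block. Hence
\[c_j(g):h\longmapsto\tau_j(hg)/\tau_j(h)\]
is a continuous function on $\ol P_{\Delta\sm j}\backslash G$, and $c_j$ is a cocycle. For $t\in T$ and $w\in\sW_\Delta$ we have $c_j(t)(w)=\omega_j(wtw^{-1})$. Put $\tau(g)=\prod_{j=1}^n\beta_j(\tau_j(g))\in T$.

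In \S\S\ref{sec:cons}--\ref{sec:II}, $W$ denotes any torsion $\cO$-module. Let $W_J$ be the module of multi-additive maps $(L^\times)^J\to W$ factoring through a finite quotient, so that $W_\emptyset=W$. For $\gamma\in L^\times$, let $\partial_j(\gamma):W_J\to W_{J\sm j}$ be the substitution of $\gamma$ in the $j$-th variable if $j\in J$, and zero otherwise. These operators commute and $\partial_j(\gamma)\partial_j(\gamma')=0$. So $T$ acts smoothly on $W_\bullet=\bigoplus_JW_J$ through $t\mapsto\prod_{j\in\Delta}(1+\partial_j(\omega_j(t)))$.

Multiplication by $\tau$ identifies $i_\emptyset\otimes W_\bullet$ with $\Ind_{\ol B}^GW_\bullet$, and the action becomes
\[g*\phi=\prod_{j\in\Delta}\big(1+\partial_j(c_j(g))\big)\,g\phi .\]
Since $\partial_j(c_j(g))$ maps $i_{J'}\otimes W_J$ into $i_{J'\sm j}\otimes W_{J\sm j}$, and is zero if $j\notin J$, the submodules
\[\cV_1=\bigoplus_Ji_J\otimes W_J,\qquad \cV_0=\bigoplus_J\Big(\sum_{j\notin J}i_{J\cup j}\Big)\otimes W_J\]
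are $G$-stable. We put
\[\sC(W)=\cV_1/\cV_0=\bigoplus_Jv_J\otimes W_J.\]
Filtering by $|J|$ shows that $\sC(W)\in\sS$, and that $\cV_0$ and $\sC(W)/(\St\otimes W)$ are degenerate.

The construction applies to any family of submodules of the $W_J$ stable under the $\partial_j$, and gives a subrepresentation of $\sC(W)$. If $W$ is an $A$-module and $\kappa_j\in\wh{L^\times}\otimes A$, we let $\sC(\kappa,W)$ be the one attached to $W_J(\kappa)=\bigcap_{j\in J}\ker\partial_j(\kappa_j)$.

\begin{proposition}\label{socle}
Every non-zero subrepresentation of $\sC(W)$ meets $\St\otimes W$.
\end{proposition}
\begin{proof}
We may assume $\varpi W=0$. We must exclude an embedding $v_J(k)\hookrightarrow\sC(W)$ with $J\neq\emptyset$. By (S2), it lands in the components indexed by subsets of $J$, and its $J$-component is $\phi\mapsto\phi\otimes w$ with $0\ne w\in W_J$. Pick $i\in J$ and a linear form $\mu$ on $W_{J\sm i}$ such that $\psi(\gamma)=\mu(\partial_i(\gamma)w)$ is not identically zero. Composing the $(J\sm i)$-component with $\mu$ gives $\sigma:v_J(k)\to v_{J\sm i}(k)$ with
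\[\sigma(g\phi)=g\sigma(\phi)+\psi(c_i(g))g\phi .\]
Put $S=(\Delta\sm J)\cup i$, and let $\nu$ be the linear form $\ell_S\circ\sigma$ on $C_c^\infty(N_J,k)\subseteq i_J\otimes k$. The permutations in $\ol P_JN_J$ are those of $\sW_J$, and $\sW_J\cap\sW_S=\sW_i$. Therefore
\begin{equation}\label{nu}
\nu(t\phi)-\nu(\phi)=\psi(t_i/t_{i+1})\phi(1)\qquad(t\in T).
\end{equation}
Taking $\phi=\phi_J$ shows $\psi(\cO_L^\times)=0$, so $\nu$ is $T^\circ$-invariant.

The group $\{\diag(u^{n-1},\dots,u,1):u\in1+p\Z_p\}\cong\Z_p$ acts freely on $N_J\sm\{1\}$. A free action of a profinite group on a profinite set has a section, and $C^\infty(\Z_p,k)$ has zero $\Z_p$-coinvariants. Hence $\nu$ kills $C_c^\infty(N_J\sm\{1\},k)$. It is thus a multiple of evaluation at $1$, and is $T$-invariant. Now (\ref{nu}) gives $\psi=0$, a contradiction.
\end{proof}

\subsection{Extensions of smooth representations, II}\label{sec:II}
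\noindent In this subsection $W$ is finite and $\zeta_p\notin L$. Using $\tau|_{L_J}$ and the $W_{J'}$ with $J'\subseteq J$, we get representations $\sC^J(\kappa,W)\subseteq\sC^J(W)=\cV_1^J/\cV_0^J$ of $L_J$.

The module $\bigoplus_{J'\subseteq J}i_{J'}\otimes W_{J'}\subseteq\cV_1$ is stable under $G$ and under multiplication by $i_J$. Its fibre at the origin of $\ol P_J\backslash G$ is $\cV_1^J$, so it equals $\Ind_{\ol P_J}^G\cV_1^J$. Likewise $\Ind_{\ol P_J}^G\cV_0^J\subseteq\cV_0$. We obtain a map
\begin{equation}\label{levi}
\Ind_{\ol P_J}^G\sC^J(W)\longrightarrow\sC(W),
\end{equation}
given on graded pieces by the natural surjections $\Ind_{\ol P_J}^Gv^J_{J'}\to v_{J'}$. Its kernel is degenerate.

\begin{lemma}\label{ord}
An exact sequence $0\to\sC(\kappa,W)\to V\to v_J(k)\to0$ of smooth representations induces an exact sequence
$0\to\sC^J(\kappa,W)\to\Ord_{P_J}V\to k\to0$.
\end{lemma}
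\begin{proof}
Put $Y=\sC(\kappa,W)$. By (S3) and left exactness, the adjoint of (\ref{levi}) gives $\sC^J(\kappa,W)\cong\Ord_{P_J}Y$. It remains to lift $\phi_J$ to $V^{N_J^\circ}$. We follow the method of Emerton and Hauseux \cite{EmO,Hau}.

Let $z=\prod_{j\in\Delta\sm J}z_j$, and let $Z'$ be the prime-to-$p$ torsion subgroup of $Z_J$. The obstruction lies in $H^1(N_J^\circ,Y)^{Z'}$ and is fixed by $h_z$. So it suffices to show that $h_z$ is locally nilpotent on this group. By (S1) we may replace $Y$ by $C_c^\infty(\mathscr X,k)$. Cohomology commutes with passing to stalks over $\mathscr X/N_J$, on which $Z_J$ acts trivially. So we may replace $\mathscr X$ by one orbit $N'\backslash N_J$, with $N'$ an algebraic subgroup normalized by $Z_J$.

As $z$ contracts supports, a power of $h_z$ moves any class into
\[H^1\big(N_J^\circ,C^\infty(N'^\circ\backslash N_J^\circ,k)\big)=H^1(N'^\circ,k).\]
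By the double coset formula, $h_z$ acts there as the corresponding operator for $N'^\circ$. If $N'=1$ the group is zero. If $\dim_{\Q_p}N'=1$, then $Z'$ acts on it by a non-trivial character, as $p>2$. If $\dim_{\Q_p}N'>1$, corestriction from a small open subgroup is zero, being Poincar\'e dual to restriction in positive degree. Hence $h_z^m=h_{z^m}=0$ for large $m$.
\end{proof}

\noindent Part (1) of the next lemma is essentially due to Colmez, Dospinescu, Hauseux and Nizio{\l} \cite{CDHN}. Cup products as in (3) are studied in characteristic zero in \cite{Qi}.

\begin{lemma}\label{coh}
Let $W'$ be a finite $\cO$-module.

(1) If $S\subseteq J$ and $|S|\ge2$, then $H^1(L_J,v^J_{J\sm S}\otimes W')=0$.

(2) For $i\in J$, every class in $H^1(L_J,v^J_{J\sm i}\otimes W')$ has the form $\Psi(c_i)$ with $\Psi\in\Hom(L^\times,W')$.

(3) Let $i<j$ in $J$, and let $\Phi:L^\times\times L^\times\to W'$ be bi-additive. If the cocycle $(g,g')\mapsto\Phi(c_i(g),gc_j(g'))$ is zero in $H^2(L_J,v^J_{J\sm\{i,j\}}\otimes W')$, then $\Phi=0$.
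\end{lemma}
\begin{proof}
(1) We may take $W'=k$. The representation $v^J_{J\sm S}(k)$ embeds in $\Ind_{\ol P_S\cap L_J}^{L_J}\St^S(k)$, which has no trivial constituent. Unipotent radicals have no non-zero homomorphism to $k$. So Shapiro's lemma reduces us to $S=J$.

Write $B,N$ for their intersections with $L_J$. Then $\St^J(k)=C_c^\infty(N,k)$, where $B$ acts through its right action on $N=T\backslash B$, and $\ell_J$ is evaluation at $1$. Let $\xi$ be a cocycle. The homomorphism $\theta=\ell_J\circ\xi|_T$ transforms by the sign under $\sW_J$. So $2\theta(t)$ depends only on $t_j/t_{j+1}$, for each $j\in J$, and hence $\theta=0$. Thus $b\mapsto\xi(b)(1)$ descends to a locally constant function $F$ on $T\backslash B=N$, and $\xi(b)=bF-F$.

Let $z\in T$ contract $N$ strictly. Each $tF-F$ has compact support. So $F_\infty(u)=\lim_mF(z^{-m}uz^m)$ is a locally constant $T$-invariant function on $N\sm\{1\}$, equal to $F$ outside a compact set. The closure of any $T$-orbit in $N\sm\{1\}$ contains a punctured root subgroup: take an extremal ray of the cone spanned by the roots which occur. Any two punctured root subgroups lie in the closure of one orbit. So $F_\infty$ is constant, and $\xi|_B$ is the coboundary of $F-F_\infty\in C_c^\infty(N,k)$. After subtracting it, $\xi$ vanishes on an open subgroup containing $B$, hence on $L_J$.

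(2) Let $D$ be the derived group of $L_J$. The topological fundamental group of $\SL_m(L)$, $m\ge2$, is the group of roots of unity in $L$ \cite{Moo}. Its order is prime to $p$, so $H^2(D,W')=0$. Restriction of our $H^1$ to $D$ is injective, since the coefficients have no $D$-invariants. As $v^J_{J\sm i}=i^J_{J\sm i}/\cO$, a class on $D$ lifts to
\[H^1(D,i^J_{J\sm i}\otimes W')=\Hom(\ol P_{J\sm i}\cap D,W')=\Hom(L^\times,W').\]
Under this identification $\Psi(c_i)$ corresponds to $\Psi$.

(3) A $2$-coboundary of an abelian group with trivial coefficients is symmetric. Restricting to $T$ and applying $\ell_{\{i,j\}}$, we see that
\begin{equation}\label{sym}
(t,t')\longmapsto\sum_{w\in\sW_{\{i,j\}}}\sgn(w)\,\Phi\big(\omega_i(wtw^{-1}),\omega_j(wt'w^{-1})\big)
\end{equation}
is symmetric. If $j>i+1$ this is $\Phi(t_i/t_{i+1},t'_j/t'_{j+1})$, and so $\Phi=0$.

If $j=i+1$, we restrict to the corresponding $\GL_3$ and its flag variety, and assume $L_J=\GL_3(L)$. With $t=\diag(\gamma,1,1)$ and $t'=\diag(1,1,\gamma')$, the symmetry of (\ref{sym}) gives $\Phi(\gamma,\gamma')=-\Phi(\gamma',\gamma)$. Next write $L^3=V_2\oplus l_3$, with $V_2$ spanned by the first two basis vectors and $l_3$ by the third. To a function $\phi$ on flags attach the function of lines $l\subset V_2$
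\[l\longmapsto\phi(l,l+l_3)-\phi(l,V_2)-\phi(l_3,l+l_3).\]
This induces an $\SL(V_2)$-equivariant map of Steinberg representations. Since $H^2(\SL_2(L),W')=0$, the image of our cocycle is a coboundary already in $C^\infty(\mathbb P^1(L),W')$. Restrict it to $\beta_1(L^\times)$ and evaluate at the first coordinate line. The three terms give $\Phi(\gamma,\gamma')$, $0$ and $0$. So $\Phi$ is also symmetric, and $\Phi=0$.
\end{proof}

\begin{proposition}\label{H1}
If $|J|\ge2$, then $H^1(L_J,\sC^J(\kappa,W))=0$. If $J=\{i\}$, every class is represented by a cocycle $\Psi(c_i)$ with values in $\St^J\otimes W$, where $\Psi\in\Hom(L^\times,W)$.
\end{proposition}
\begin{proof}
Let $\xi=(\xi_{J'})_{J'\subseteq J}$ be a cocycle. Then $\xi_J:L_J\to W_J$ is a homomorphism. For $i\in J$, the $(J\sm i)$-component of the cocycle relation says that $(g,g')\mapsto\partial_i(c_i(g))\xi_J(g')$ is a coboundary. Applying $\ell_i$ shows that $\partial_i(t_i/t_{i+1})\xi_J(t')$ is symmetric in $t,t'\in T$. For $t=\beta_i(\gamma)$ we have $\xi_J(t)=0$, so $2\partial_i(\gamma)\xi_J(t')=0$. Thus $\xi_J=0$.

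The $\xi_{J\sm i}$ are now cocycles. By Lemma \ref{coh}(2) we may assume
\[\xi_{J\sm i}=\partial_i(c_i)\Psi_i,\qquad\Psi_i\in\Hom(L^\times,W_{J\sm i}(\kappa))\subseteq W_J.\]
This settles the case $|J|=1$. For $i<j$ in $J$, subtract from $\xi$ the coboundary of $1\otimes\Psi_i\in\sC^J(W)$. The $(J\sm\{i,j\})$-component of the cocycle relation then says that
\[(g,g')\longmapsto\partial_i(c_i(g))\,\partial_j(gc_j(g'))\,(\Psi_j-\Psi_i)\]
is a coboundary. By Lemma \ref{coh}(3), all the $\Psi_i$ are equal to one element $\Psi$. As $\Psi_i$ is killed by $\partial_j(\kappa_j)$ for $j\neq i$, and $|J|\ge2$, we have $\Psi\in W_J(\kappa)$. After subtracting the coboundary of $1\otimes\Psi$, only components with $|J\sm J'|\ge2$ remain. We conclude by Lemma \ref{coh}(1).
\end{proof}

\subsection{Parahoric projectors}
\noindent We need an integral variant of Herzig's change of weight \cite{Her}. Let $K_J\subseteq K$ be the inverse image of $P_J(\mathbb F_q)$, and put $\Iw=K_\emptyset$. Let $\cH=\cO[\Iw\backslash G/\Iw]$ and $U_j=[\Iw\,z_j\Iw]$. As $[K_J:\Iw]\equiv1\pmod p$, the idempotent $e_J$ attached to $K_J$ lies in $\cH$. Put
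\[\Lambda_0=\cO[[a_1-1,\dots,a_n-1]],\qquad x_i=a_i/a_{i+1}-1\ \ (i\in\Delta),\qquad\bI=\Ind_{\ol B}^G\big(\unr(a_1)\otimes\dots\otimes\unr(a_n)\big).\]
By \cite{Vig}, $\cH$ is finite over its centre $\cO[T_1,\dots,T_{n-1},T_n^{\pm1}]$. On $\bI^{\Iw}$, $T_j$ acts by $q^{-j(j-1)/2}$ times the $j$-th elementary symmetric function of $a_1,qa_2,\dots,q^{n-1}a_n$. This is $a_1\cdots a_j$ modulo $q$, so $\Lambda_0$ is the completion of the centre at a maximal ideal $\fz$. The completion $\wh\cH$ of $\cH$ at $\fz$ acts faithfully on $\bI^{\Iw}$. Indeed it is $\Lambda_0$-torsion free of rank $n!^2$, and $\bI$ is generically absolutely irreducible.

The idempotent $\epsilon_J=\lim_m(\prod_{j\in\Delta\sm J}U_j)^{m!}\in\wh\cH$ commutes with $e_J$. Put $f_J=e_J\epsilon_J$. We also write $\phi_J\in\bI$ for the $K_J$-invariant function supported on $\ol BK_J=\ol P_JN_J^\circ$ with $\phi_J(1)=1$.

\begin{lemma}\label{hecke}
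(1) $f_J$ projects $\bI^{\Iw}$ onto $\Lambda_0\phi_J$, and $U_jf_\emptyset=a_1\cdots a_jf_\emptyset$.

(2) Let $i\notin J$ and $J'=J\cup i$. Then $f_J\phi_{J'}\in x_i\Lambda_0^\times\phi_J$, and there is $u\in f_{J'}\wh\cH f_J$ with $f_Ju=x_if_J$ and $uf_{J'}=x_if_{J'}$.
\end{lemma}
\begin{proof}
(1) The $U_j$ are simultaneously triangular on $\bI^{\Iw}$. Their diagonal entries are $q^{-j(j-1)/2}\prod_{l\le j}q^{w(l)-1}a_{w(l)}$, for $w\in\sW_\Delta$. Such an entry is a unit exactly when $w$ preserves $\{1,\dots,j\}$, so $\epsilon_J$ has rank $|\sW_J|$. The functions supported on $\ol P_JN_J^\circ$ form a summand of that rank, on which $U_j=a_1\cdots a_j$ for $j\notin J$. This summand is therefore the image of $\epsilon_J$, and (1) follows.

(2) The Gindikin--Karpelevich formula \cite{Cas} for $L_J$ reads
\[f_\emptyset\phi_J=\prod_{(j,l)}\frac{a_j-q^{l-j-1}a_l}{a_j-q^{l-j}a_l}\cdot\phi_\emptyset,\]
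the product being over the positive roots $j<l$ of $L_J$. A factor is a unit if $l>j+1$, and a unit times $x_j$ if $l=j+1$. Since $f_\emptyset f_J\phi_{J'}=f_\emptyset\phi_{J'}$, the first claim follows.

Let $m$ be the number of positive roots of $L_{J'}$ not in $L_J$. Counting points in the big cell of $(\ol P_J\backslash\ol P_{J'})(\mathbb F_q)$ gives $e_{J'}\phi_J=q^m[K_{J'}:K_J]^{-1}\phi_{J'}$. On the other hand, $e_{J'}U_i$ is the characteristic function of $K_{J'}z_i\Iw$ multiplied by
\[\frac{[K_{J'}\cap z_i\Iw z_i^{-1}:\Iw\cap z_i\Iw z_i^{-1}]}{[K_{J'}:\Iw]}=\frac{q^m}{[K_{J'}:\Iw]}.\]
So $u=f_{J'}(q^{-m}e_{J'}U_i)f_J$ lies in $\wh\cH$, and sends $\phi_J$ to a unit multiple of $\phi_{J'}$. After rescaling $u$ by a unit, both identities hold on $\bI^{\Iw}$, hence in $\wh\cH$.
\end{proof}

\subsection{Locally analytic representations}\label{sec:an}
\noindent Here $L$ is arbitrary, and we use the notation $\bI^G_{\ol P_J}(\lambda)$, $v^{\an}_{\ol P_J}(\lambda)$, $L(\lambda)_J$, $\chi_\lambda$ of \cite{D}. Let $\cL_j\subseteq\Hom(L^\times,E)$ be subspaces. Put $\cL_J=\bigotimes_{j\in J}\cL_j$, with lattice $\cL_J^\circ=\bigotimes_{j\in J}(\cL_j\cap\Hom(L^\times,\cO))$. We apply \S\ref{sec:cons} to the family $\cL_J^\circ/\varpi^m\subseteq(\cO/\varpi^m)_J$, pass to the limit and invert $p$. This gives an admissible unitary Banach representation $\wh\sC(\cL)$. It is a subquotient of the continuous induction of the $T$-representation $\cL_\bullet=\bigoplus_J\cL_J$.

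Let $\mathrm{Tr}_\lambda$ be the translation functor from weight $0$ to the dominant weight $\lambda$: tensor with $L(\lambda)$, and project to the generalized infinitesimal character of $L(\lambda)$. It is an exact equivalence between the corresponding categories of admissible representations \cite{JLS}. Indeed, the unit and counit of the adjunction are bijective on the underlying Lie algebra modules. For its use with Steinberg representations, see also \cite[\S3.3.2]{D24}. Put
\[\sC(\alpha,\lambda,\cL)=\mathrm{Tr}_\lambda\big(\wh\sC(\cL)^{\an}\big)\otimes\unr(\alpha)\circ\det .\]

Taking locally analytic vectors is exact \cite[Thm.~7.1]{ST}. The only weight of $L(\lambda)$ in the dot-orbit of $\lambda$ is $\lambda$ itself. So the tensor identity shows that $\mathrm{Tr}_\lambda$ sends $(\Ind_{\ol B}^G\cL_\bullet)^{\an}$ to $(\Ind_{\ol B}^G\cL_\bullet\otimes\chi_\lambda)^{\an}$, and $\bI^G_{\ol P_J}(0)$ to $\bI^G_{\ol P_J}(\lambda)$. Thus
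\begin{equation}\label{Van}
\sC(\alpha,\lambda,\cL)=\cV_1^{\an}/\cV_0^{\an},\qquad\cV^{\an}_1\subseteq\big(\Ind_{\ol B}^G\cL_\bullet\otimes\chi_\lambda\big)^{\an}\otimes\unr(\alpha)\circ\det,
\end{equation}
with graded pieces $v^{\an}_{\ol P_J}(\alpha,\lambda)\otimes\cL_J$. By \cite{OS}, $\St_n^\infty(\alpha,\lambda)$ occurs once in $\sC(\alpha,\lambda,\cL)$ and does not occur in $\cV_0^{\an}$. The characters $2\psi\circ\omega_i$ and $t\mapsto\psi(t_i/t_{i+1})$ agree modulo characters of $L_i$. So the description in \cite[Rem.~2.18, 2.20]{D} gives $\tilde\Sigma(\alpha,\lambda,\cL)\subseteq\sC(\alpha,\lambda,\cL)$.

\begin{proposition}\label{soclean}
The socle of $\sC(\alpha,\lambda,\cL)$ is $\St_n^\infty(\alpha,\lambda)$.
\end{proposition}
\begin{proof}
We may assume $\lambda=0$ and $\alpha=1$. By \cite{OS}, an irreducible subrepresentation has the form $V=\mathcal F^G_{\ol P_J}(\ol L(-\mu),\pi_J)$. Here $\mu$ is $J$-dominant, $-\mu$ is a combination of simple roots with coefficients $n_{j,\sigma}\ge0$, and $\pi_J$ is smooth with trivial central character.

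By \cite[Prop.~3.6]{Br15}, $V$ contains $C_c^\infty(N_J,\pi_J)\otimes L(\mu)_J$. So for $j\in\Delta\sm J$, the operator $h_{z_j}$ has the eigenvalue $\chi_\mu(z_j)$ on $V^{N_J^\circ}$. Its valuation is $-\sum_\sigma n_{j,\sigma}$. As $\wh\sC(\cL)$ is unitary, these $n_{j,\sigma}$ vanish. Then $J$-dominance gives $(\mu,\mu)\le0$, so $\mu=0$ and $V=v_{J'}\otimes E$ for some $J'$.

Since $v_{J'}$ is finitely generated, a multiple of the embedding reduces to a non-zero map $v_{J'}(k)\to\sC(k)$. Proposition \ref{socle} gives $J'=\emptyset$.
\end{proof}

\section{Fontaine--Mazur simple $\cL$-invariants}
\noindent From now until \S\ref{sec:last} we assume Hypothesis \ref{hyp}, and take $\ol r$ upper triangular. Let $\fg$ be its adjoint representation, and $\fg_{\ge m}$ the span of the matrix units $E_{j,l}$ with $l-j\ge m$.

\begin{lemma}\label{gal}
The flag of $\ol r$ is the only stable flag with the given ordered graded pieces. Moreover $H^0(L,\fg/\fg_{\ge0})=0$ and $H^2(L,\fg_{\ge2})=0$.
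\end{lemma}
\begin{proof}
In case (a) $\ol r$ is uniserial, and in case (b) its characters are distinct. This gives the first claim. By Tate duality, it remains to show that $(\fg/\fg_{\ge-s})(s)$ has no invariants for $s=0,1$.

Let $\sum_jc_jE_{j+h,j}$, with $s<h<n$, be the leading term of a non-zero invariant. Then $\ol\varepsilon^{\,h-s}=1$, which is impossible in case (b). In case (a) it forces $h-s\ge2$, so the next graded piece survives in the quotient. Take the least $j$ with $c_j\ne0$. The obstruction to lifting the leading term has component $\pm c_j\ol\kappa_{j+h-1}\ne0$ along $E_{j+h-1,j}$, a contradiction.
\end{proof}

Fix a $\Z_p$-basis $\gamma_0=\varpi_L,\gamma_1,\dots,\gamma_d$ of $\wh{L^\times}$, with $\gamma_1,\dots,\gamma_d$ principal units. The deformation ring of the trivial character of $T$ is
\[\Lambda=\cO[[x_{i,b}:1\le i\le n,\ 0\le b\le d]],\qquad x_{i,b}=[\beta_i(\gamma_b)]-1 .\]
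Put $\fa_i=(x_{i,0},\dots,x_{i,d})$ and $\fa=\sum_{i=1}^n\fa_i$. We have $\Lambda_0=\Lambda/(x_{i,b})_{b\ge1}$, with $x_i=x_{i,0}$.

Let $R^\square$ be the lifting ring of $\ol r$. Let $R^\triangle$ classify lifts together with a stable flag lifting that of $\ol r$. If the $\delta_j$ are the graded pieces, the character $\bigotimes_j\delta_j\varepsilon^{j-1}\eta^{-1}$ makes $R^\triangle$ a $\Lambda$-algebra. The ring $R^{\St}=R^\triangle/\fa$ classifies lifts of Steinberg type. The following is an integral Colmez--Greenberg--Stevens formula.

\begin{proposition}\label{ring}
The map $R^\square\to R^\triangle$ is surjective. The ring $R^{\St}$ is a power series ring over $\cO$, and there is an isomorphism of $\Lambda$-algebras
\[R^\triangle\cong R^{\St}[[x_{i,b}]]\Big/\Big(\sum_{b=0}^dx_{i,b}\,y_{i,b}\ :\ i\in\Delta\Big).\]
The elements $y_{i,b}\in R^{\St}$, minus the Teichm\"uller lifts of their residues, are part of a system of variables. The universal Kummer classes are $\kappa_i=\sum_b\gamma_b\otimes y_{i,b}$, up to units.
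\end{proposition}
\begin{proof}
Surjectivity follows from $H^0(L,\fg/\fg_{\ge0})=0$. The ring $R^\triangle$ is formally smooth over the ring of $B$-valued lifts. As $H^2(L,\fg_{\ge2})=0$, that ring is formally smooth over the ring of $B/[N,N]$-valued lifts. Such a lift over $A$ consists of a map $\Lambda\to A$ and cocycles with values in $A(\delta_i\delta_{i+1}^{-1})$ for $i\in\Delta$. Coboundaries lift, so passing from cocycles to classes is formally smooth as well.

Fix $i$, and let $\Lambda_i=\cO[[x_{i,0},\dots,x_{i,d}]]$, with tautological character $\xi$. Then $\delta_i\delta_{i+1}^{-1}=\varepsilon\xi$. The complex $R\Gamma(L,\Lambda_i(\varepsilon\xi))$ is perfect and commutes with base change. Its residual cohomology has dimensions $0,d+1,1$. So it is represented by $\Lambda_i^{d+1}\to\Lambda_i$ in degrees $1,2$. By Tate duality the cokernel is $\Lambda_i/\fa_i$. In a suitable basis the differential is therefore $(x_{i,0},\dots,x_{i,d})$. Hence, functorially in $A$,
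\[H^1(L,A(\varepsilon\xi))=\Big\{(y_b)\in A^{d+1}:\sum_bx_{i,b}y_b=0\Big\}.\]
This gives the presentation.

Now suppose $\fa_iA=0$, and let $\psi\in\Hom(L^\times,A)$. The obstruction to lifting the class $(y_b)$ to $A[\epsilon]/\epsilon^2$, with $\xi=1+\epsilon\psi$, is $\sum_b\psi(\gamma_b)y_b$. It is also the cup product with $\psi$, which by local reciprocity is the value of $\psi$ on the Kummer class. The two trivializations of $H^2(L,\cO(1))$ involved differ by a unit. This proves the last claim.
\end{proof}

\noindent We write $y_i=y_{i,0}$, and normalize $\kappa_i$ as in the proposition, so that $y_i=\val_L(\kappa_i)$.

\section{Local-global compatibility}
\subsection{The patched ordinary module}
\noindent We keep the setting of \cite[\S4.1]{D}. The ring $R_\infty$ is the completed tensor product of the reduced $p$-torsion free quotient of $R^\square$ with a ring $R_\infty^\wp$. We recall what we need.
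\begin{itemize}
\item[(G1)] The dual $M_\infty$ of $\Pi^\circ_\infty$ is finite projective over $S_\infty[[K]]$, where $S_\infty$ is a power series ring over $\cO$ acting through $R_\infty$ \cite[\S2]{CEG}.
\item[(G2)] The subspace of $\Pi_\infty$ killed by the augmentation ideal of $S_\infty$ is the localized space of $p$-adic automorphic forms \cite[\S2]{CEG}. Over $\ol E$, its smooth vectors form a direct sum of irreducible generic representations. Indeed the global residual representation is absolutely irreducible, so the base changes to $\GL_n$ are cuspidal.
\item[(G3)] The schematic support of the sheaf $\mathcal M_\infty$ dual to $J_B(\Pi_\infty^{R_\infty\text{-}\an})$ is reduced, and maps to the trianguline variety $X^\square_{\rm tri}(\ol r)$. The parameter $(\delta_j)$ corresponds to the character $\delta_B\bigotimes_j\delta_j\varepsilon^{j-1}$ of $T$ (\cite{BHS}, \cite[Thm.~4.1, 4.2]{D}).
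\item[(G4)] The ring $R^\wp_\infty$ is $\cO$-flat and equidimensional, $R_\infty^\wp[1/p]$ is regular, and $\dim R_\infty^\wp+n^2+d\frac{n(n+1)}2=\dim S_\infty+nd$ \cite[\S4.1]{D}.
\item[(G5)] For $\lambda$ dominant and $\fm_y$ maximal in $R_\infty[1/p]$, the space $\Hom_K(L(\lambda),\Pi_\infty[\fm_y])$ has dimension at most one over the residue field \cite[Lem.~4.18]{CEG}. We use this only in case (b) with $d=2$.
\end{itemize}

Let $X$ be the summand of $\Ord_B\pi$ on which $T$ acts through $\Lambda$, and let $M=X^\vee$ be its Pontryagin dual. By (G1), $\pi^{N^\circ}$ is an injective discrete $S_\infty[[T^\circ]]$-module, and so is its summand $X$. By Hida's contraction of level, $(\Ord_B\pi)^{T^\circ}$ is the ordinary part of $\pi^{\Iw}$. Thus $M$ is finite free over $S_\infty[[x_{i,b}:b\ge1]]$.

\begin{lemma}
The action of $R^\square\wh\otimes\Lambda$ on $M$ factors through $R^\triangle$.
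\end{lemma}
\begin{proof}
Let $F$ lie in the kernel of $R^\square\wh\otimes\Lambda\to R^\triangle$. It defines a function on the open part of $X^\square_{\rm tri}(\ol r)$ lying over $(\mathrm{Spf}\,\Lambda)^{\rm rig}$. At a Zariski dense set of points, $(\delta_j)$ is the parameter of a triangulation. As the $\delta_j$ are unitary, it comes from a Galois stable flag. By Lemma \ref{gal}, this flag reduces to that of $\ol r$. So $F$ vanishes at these points. By (G3), it kills $\mathcal M_\infty$ over $(\mathrm{Spf}\,\Lambda)^{\rm rig}$.

The module $M$ embeds in the product of the finite dimensional quotients of the $R_\infty\wh\otimes\Lambda$-module $M[1/p]$. Let $U\subseteq\Pi_\infty^{N^\circ}$ be the dual of such a quotient. Passing to the limit in (\ref{adj}) gives a map from the continuous induction of $U$ to $\Pi_\infty$. Under it, the vectors of $U$ are images of locally analytic functions. So $U\otimes\delta_B$ lies in $J_B(\Pi_\infty^{R_\infty\text{-}\an})$, and is killed by $F$.
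\end{proof}

Choose a power series ring $S^\wp\subseteq R^\wp_\infty$ over $\cO$, over which $R_\infty^\wp$ is finite. Put
\[R=R^\triangle\wh\otimes S^\wp,\qquad R_0=R/(x_{i,b})_{b\ge1}=(R^{\St}\wh\otimes S^\wp)[[x_1,\dots,x_n]]/(x_iy_i)_{i\in\Delta}.\]
Counting variables in the proof of Proposition \ref{ring} with the Euler characteristic formula gives $\dim R^\triangle=1+n^2+d\frac{n(n+1)}2$. By (G4), $M$ is then a maximal Cohen--Macaulay (MCM) $R$-module. We allow such modules to be zero.

The ring $R$ is a complete intersection. By the Jacobian criterion, it is regular outside the closed sets
\begin{equation}\label{sing}
\{x_{i,b}=y_{i,b}=0\text{ for all }b\}\qquad(i\in\Delta).
\end{equation}
Such a set is empty if $\ol\kappa_i\ne0$, and has codimension $2d+1$ otherwise. In particular $R$ is a normal domain.

Put $M_J=(f_J\pi^{\Iw}_\fz)^\vee$, which is finite free over $S_\infty$ by (G1). We have $f_\emptyset\pi_\fz^{\Iw}=X^{T^\circ}$ as $\Lambda_0$-modules. One inclusion is Lemma \ref{hecke}(1). For the other, (\ref{adj}) shows that each $w\in X^{T^\circ}$ is the image of $\phi_\emptyset$ under a map $\bI\to\pi$. Hence $M_\emptyset=M\otimes_RR_0$. For $i\notin J$, the duals of $u$ and $f_J$ in Lemma \ref{hecke}(2) are $R_\infty\wh\otimes\Lambda_0$-linear maps
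\[\iota:M_{J\cup i}\to M_J,\qquad\varsigma:M_J\to M_{J\cup i},\qquad\iota\varsigma=x_i,\quad\varsigma\iota=x_i .\]

\begin{lemma}\label{inj}
For $i\in J$, the element $x_i$ is injective on $M_J$. Consequently the maps $\iota$ are injective, each $M_J$ is an MCM $R_0$-module, and $y_iM_J=0$ for $i\in J$.
\end{lemma}
\begin{proof}
It suffices to show that the determinant of $x_i$ over $S_\infty$ is non-zero at the augmentation point. Suppose not. By (G2), there is a point $\Lambda_0\to\ol E$ killing $x_i$, and a generic constituent of $\bI\otimes\ol E$ on whose Iwahori invariants $f_J\neq0$. But $f_J$ has image $\ol E\phi_J$. Since $a_i=a_{i+1}$, the function $\phi_J$ lies in the subrepresentation induced from a character of $\ol P_i$. That subrepresentation has no generic constituent, a contradiction. The other claims follow, as $x_iy_i=0$ in $R_0$.
\end{proof}

\begin{theorem}\label{free}
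The $R$-module $M$ is free, and all the maps $\varsigma$ are surjective.
\end{theorem}
\begin{proof}
(a) We first work on the open subset of $\mathrm{Spec}\,R_0$ where $M_\emptyset$ is free. There we show by induction that $M_J$ is locally free over $R_0/(y_j)_{j\in J}$. If this holds for $J$, and $i\notin J$, then
\[x_iM_J\subseteq\iota(M_{J\cup i})\subseteq M_J[y_i]=x_iM_J .\]
So $\varsigma$ identifies $M_{J\cup i}$ with $M_J/y_iM_J$, which completes the induction.

The $x_{i,b}$ with $b\ge1$ form a regular sequence on $M$ and on $R$. So it remains to prove that $M_\emptyset$ is free. Suppose not, and let $\fp\subset R_0$ be minimal among the primes where it is not free. An MCM module is free on the regular locus. So $\fp$ lies in a set (\ref{sing}), and has height at least $d+1$. In particular we are in case (b) of Hypothesis \ref{hyp}, and $d\ge2$.

(b) We claim that $\fp$ has height at least $4$. Only $d=2$ needs an argument, and it suffices to show $\varpi\in\fp$. We use class groups, in the spirit of \cite{Man}. The ring $\widetilde R=(R^\triangle\wh\otimes R_\infty^\wp)[1/p]$ is finite flat over $R[1/p]$. It is a local complete intersection, regular in codimension $4$, hence locally factorial \cite[XI, Cor.~3.14]{SGA}. So it is enough to show that the reflexive $\widetilde R$-module $M[1/p]$ has rank at most one on each component.

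A component of its support surjects onto $\mathrm{Spec}\,S_\infty[[x_{i,b}:b\ge1]][1/p]$. So it contains a closed point $(y,\chi)$ with $\chi|_{T^\circ}=\chi_\lambda$, where $\lambda$ is dominant, very regular and divisible by $q-1$. By (\ref{adj}), the dual of the fibre of $M$ at this point embeds, up to the twist by $\eta$, in
\[\Hom_G\big(L(\lambda)\otimes(\Ind_{\ol B}^G\chi\chi_\lambda^{-1})^\infty,\ \Pi_\infty[\fm_y]\big).\]
The unramified principal series here is irreducible, because the valuations of its parameters are far apart. So the fibre has dimension at most one by (G5).

(c) Let $\Delta'=\{i\in\Delta:x_i,y_i\in\fp\}$. For disjoint $J,J'\subseteq\Delta'$ put $M_{J,J'}=(M_J/\sum_{j\in J'}x_jM_J)_\fp$. We show by induction on $|J'|$ that these are MCM over $R_{0,\fp}$. The case $J'=\emptyset$ is Lemma \ref{inj}. For $i\in\Delta'\sm(J\cup J')$ consider the complex
\[0\longrightarrow M_{J\cup i,J'}\xrightarrow{\ \iota\ }M_{J,J'}\xrightarrow{\ y_i\ }M_{J,J'}\xrightarrow{\ \varsigma\ }M_{J\cup i,J'}\longrightarrow0 .\]
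By (a) and the minimality of $\fp$, its homology has finite length. By induction and (b), its four terms have depth at least $4$. The acyclicity lemma \cite[Lem.~1.8]{PS}, applied with the final $0$ in degree zero, shows that it is exact. Hence
\[M_{J,J'\cup i}=\mathrm{coker}(\iota\varsigma)=\mathrm{coker}\,\iota\cong\ker\varsigma .\]
This is MCM, being the kernel of a surjection of MCM modules.

(d) Thus $M_{\emptyset,\Delta'}$ is free over the regular ring $R_{0,\fp}/(x_j)_{j\in\Delta'}$, which defines an irreducible component of $\mathrm{Spec}\,R_{0,\fp}$. Let $m$ be the rank of $M$ over the domain $R$. The minimal primes of $R_0$ are regular points of $R$, so $M_\emptyset$ has rank $m$ at each of them. By Nakayama's lemma there is a surjection $R_{0,\fp}^m\to M_{\emptyset,\fp}$, and it is bijective at every minimal prime. As $R_0$ is reduced, it is an isomorphism. This contradicts the choice of $\fp$.
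\end{proof}

\begin{corollary}\label{ihara}
For $J\neq\emptyset$ we have $\Hom_G(v_J(k),\pi)=0$. Hence every map from a degenerate representation to $\pi$ is zero.
\end{corollary}
\begin{proof}
Let $i\in J$. The image of the generator $\phi_J$ lies in $f_J\pi^{\Iw}_\fz$. It is killed by $f_{J\sm i}$, by Lemma \ref{hecke}(2) specialized to $k$. But $f_{J\sm i}$ is injective on $f_J\pi_\fz^{\Iw}$, since its dual $\varsigma$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\noindent By Corollary \ref{ihara} and (\ref{adj}), we have $W=\Hom_G(i_\emptyset,\pi)=X[\fa]$. By Theorem \ref{free}, $W^\vee$ is free over $R^{\St}\wh\otimes S^\wp$. In particular $y_i$ acts surjectively on $W$. Since $R^\square\to R^\triangle$ is surjective, the hypothesis on $I$ gives $X[I]=W[I]$. Let $\mathrm{ev}:\St\otimes W\to\pi$ be the evaluation map.

\medskip\noindent\emph{Proof of (1).} By Proposition \ref{ring},
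\[Q:=R^\triangle/(\fa_1^2,\dots,\fa_{n-1}^2,\fa_n)=\bigotimes_{i\in\Delta}\Big(R^{\St}\oplus\big(\wh{L^\times}\otimes R^{\St}\big)/R^{\St}\kappa_i\Big).\]
The factors are square-zero extensions of $R^{\St}$, and $\beta_i(\gamma)$ maps to $1+\gamma$ in the $i$-th factor. As $M$ is free over $R^\triangle\wh\otimes S^\wp$, we have $M\otimes_{R^\triangle}Q\cong Q\otimes_{R^{\St}}W^\vee$. Dualizing gives a $T$-equivariant embedding extending $W\subseteq X$:
\[\bigoplus_JW_J(\kappa)=\Hom_{R^{\St}}(Q,W)\hookrightarrow X .\]
Apply (\ref{adj}), and restrict to the subrepresentation $\cV_1$ attached to the family $W_J(\kappa)$. The resulting map kills $\cV_0$ by Corollary \ref{ihara}. So we get a map $\sC(\kappa,W)\to\pi$ extending $\mathrm{ev}$.

By the same corollary, a map from $\sC(\kappa,W)$ or $\sC(\kappa,W[I])$ to $\pi$ is determined by its restriction to the component $J=\emptyset$. This gives uniqueness, and shows that our map commutes with $R_\infty$. It therefore sends $\sC(\kappa,W[I])$ into $\pi[I]$.

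The irreducible subrepresentations of $\St\otimes W$ are the $\St(k)\otimes w$ with $0\ne w\in W[\varpi]$, and $\mathrm{ev}$ kills none of them. Injectivity follows from Proposition \ref{socle}.

\medskip\noindent\emph{Proof of (2).} Fix $i$. Call $\Psi\in W_i=\Hom(L^\times,W)$ \emph{realized} if there is an $\cO$-linear map $F:v_i\to\pi$ with
\[gF(\phi)-F(g\phi)=\mathrm{ev}\big(\Psi(c_i(g))\,g\phi\big)\qquad(g\in G,\ \phi\in v_i).\]
The realized elements form a subgroup. We claim that
\begin{equation}\label{real}
\Psi\text{ is realized}\iff\Psi(\kappa_i)=0 .
\end{equation}
The implication $\Leftarrow$ follows from (1). Conversely, let $\Psi$ be realized, and choose $w\in W$ with $y_iw=\Psi(\kappa_i)$. Then $\Psi-\val_L\cdot w$ kills $\kappa_i$. So $\val_L\cdot w$ is realized, say by $F$.

Specialize $\bI$ to the character $1+\epsilon\val_L\circ\,\omega_i$ over $\cO[\epsilon]/\epsilon^2$, so that $x_i\mapsto\epsilon$. In the trivialization by $\tau$, the submodule $i_{\{i\}}\oplus\epsilon\,i_\emptyset$ is $G$-stable, and
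\[\phi+\epsilon\phi'\longmapsto F(\phi)+\mathrm{ev}(\phi'\otimes w)\]
is a $G$-equivariant map from it to $\pi$. As $\tau(K)\subseteq T^\circ$, the two meanings of $\phi_J$ agree. Lemma \ref{hecke}(2) says that $f_\emptyset\phi_i$ is a unit multiple of $\epsilon\phi_\emptyset$, which maps to $w\in X$. So $w\in f_\emptyset f_i\pi_\fz^{\Iw}$. By Lemma \ref{inj}, $x_i$ is surjective on $f_i\pi_\fz^{\Iw}$, and hence $w\in x_iX^{T^\circ}$. Since $x_iy_i$ kills $X^{T^\circ}$, we get $\Psi(\kappa_i)=y_iw=0$. This proves (\ref{real}).

Now let $f$ correspond to $w\in W[I]$. If $f$ extends to $\Sigma_i(\psi)$, then $\psi w$ is realized. Conversely, suppose $F$ realizes $\psi w$. For $r\in I$, the map $rF$ is $G$-equivariant, hence zero by Corollary \ref{ihara}. So $F$ takes values in $\pi[I]$ and defines an $A$-linear extension of $f$. Thus (2) follows from (\ref{real}).

\medskip\noindent\emph{Proof of (3).} A finite length subrepresentation of $\pi$ is killed by an open ideal. So we may assume that $I$ is open, and then $W[I]$ is finite. If (3) fails, there is $V\subseteq\pi[I]$ containing $Y=\sC(\kappa,W[I])$, with $V/Y\cong v_J(k)$ for some $J$. By Lemma \ref{ord}, there is $v\in\Ord_{P_J}V$ lifting $\phi_J$. Then $\xi(g)=gv-v$ is a cocycle of $L_J$ with values in $\sC^J(\kappa,W[I])$.

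If $J=\emptyset$, then $v\in X[I]=W[I]\subseteq Y$, which is absurd. So $J\ne\emptyset$. By (\ref{adj}) and Corollary \ref{ihara}, $\Ord_{P_J}\pi$ has no non-zero $L_J$-invariant vector. Hence $\xi$ is not a coboundary. By Proposition \ref{H1}, $J=\{i\}$, and we may assume $\xi=\Psi(c_i)$ with $\Psi\in\Hom(L^\times,W[I])$.

Consider the subrepresentation $(\St^J\otimes W[I])\oplus\cO\Psi$ of $\sC^J(W[I])$. It maps to $\Ord_{P_J}\pi$ by $\Psi\mapsto v$. This is well defined: if $a\Psi=0$, then $av$ is invariant, hence zero. Apply (\ref{adj}). The kernel of (\ref{levi}) is degenerate, so we obtain a map $(\St\otimes W[I])\oplus(v_i\otimes\cO\Psi)\to\pi$ extending $\mathrm{ev}$. Thus $\Psi$ is realized, and $\Psi(\kappa_i)=0$ by (\ref{real}). But then $\xi$ is the coboundary of $1\otimes\Psi\in\sC^J(\kappa,W[I])$, a contradiction.\qed

\begin{remark}
Suppose $R_\infty/I=\cO$, and put $\cL_j=\kappa_j^\perp\subseteq\Hom(L^\times,E)$. Taking $\varpi$-adic Tate modules in (1) gives an isometric embedding $\wh\sC(\cL)^{\oplus m}\otimes\eta\circ\det\hookrightarrow\Pi_\infty[I]$, where $m$ is the corank of $W[I]$. If $m>0$, then (2) for the ideals $(I,\varpi^s)$ determines $\cO\kappa_i$, and not only the line $E\kappa_i$.
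\end{remark}

\subsection{Proof of Theorem \ref{mainan}}\label{sec:last}
\noindent We drop Hypothesis \ref{hyp} and use the setting of \cite[\S4.2]{D}. Let $x=(y,\chi)$ be the point of the patched eigenvariety attached to $\rho_L$. Thus $\wh\Pi(\rho_L)=\Pi_\infty[\fm_y]$ and $\chi\delta_B^{-1}=\chi_\lambda\unr(\alpha)\circ\det$. Put $D=D_{\rm rig}(\rho_L)$ and $\cL=\cL(\rho_L)$.

By \cite[Cor.~4.4 and \S4.2]{D}, the complete local ring $\wh\cO_x$ is regular and $\mathcal M_\infty$ is free at $x$. Let $X_x\subseteq J_B(\Pi_\infty^{R_\infty\text{-}\an})$ be the generalized eigenspace at $x$. It is the continuous dual of the completed stalk of $\mathcal M_\infty$. Fix an embedding of $\St_n^\infty(\alpha,\lambda)$, and let $w\in X_x$ be the corresponding eigenvector.

\medskip\noindent(a) \emph{There is a $T$-equivariant map $\cL_\bullet\otimes\chi\to X_x$ sending $1\in\cL_\emptyset$ to $w$.}

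By global triangulation \cite{KPX}, as in the proof of \cite[Prop.~4.3]{D}, $\mathrm{Spf}\,\wh\cO_x$ maps to the trianguline deformation functor of $D$, compatibly with parameters. Both are formally smooth and the tangent map is surjective \cite[Prop.~3.6, 4.3]{D}. So this map is formally smooth.

Let $Q=\bigotimes_{j\in\Delta}(E\oplus\cL_j^\vee)$, a tensor product of square-zero extensions. Give it the character of $T$ which sends $\beta_n(\gamma)$ to $1$, and $\beta_j(\gamma)$ to $1+(\psi\mapsto\psi(\gamma))$ in the $j$-th factor. Then $Q^\vee=\cL_\bullet$. Twist the parameter of $D$ by this character. The class of the $j$-th consecutive extension of $D$ lifts to $E\oplus\cL_j^\vee$, hence to $Q$, because the obstruction is its pairing with $\cL_j$. We have $H^2_{(\varphi,\Gamma)}(\mathcal R_E(\delta_j\delta_l^{-1}))=0$ for $l\ge j+2$. So by induction on the rank, these lifts come from a trianguline deformation of $D$ over $Q$.

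Lift this deformation to a map $\wh\cO_x\to Q$. It is surjective, since the image of $T$ generates $Q$. Then $(\mathcal M_\infty\otimes Q)^\vee\subseteq X_x$ is a sum of copies of $\cL_\bullet\otimes\chi$, and its socle is the whole eigenspace. This proves (a).

\medskip\noindent(b) \emph{For $U\subseteq X_x$ finite dimensional and $T$-stable, the inclusion comes from a map $(\Ind_{\ol B}^GU\delta_B^{-1})^{\an}\to\Pi_\infty[\fm_y^s]$ for some $s$.}

Let $U'\subseteq X_x$ be finite dimensional and $T$-stable. Its inclusion is balanced by the proof of \cite[Lem.~4.11]{D}, which uses only that $U'$ is a successive extension of copies of $\chi$. By \cite[Thm.~0.13]{EmJ}, we get a map on the closed subrepresentation $I_{\ol B}^G(U'\delta_B^{-1})$ of the induction generated by $U'$. It suffices to show that, for large $U'$, this subrepresentation contains the whole induction of $U\delta_B^{-1}$.

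Let $\fg,\mathfrak b,\mathfrak t$ now denote the $\Q_p$-Lie algebras of $G,B,T$, tensored with $E$. The map $U(\mathfrak t)\to\wh\cO_x$ is injective, because the map to weight space is smooth at $x$. This smoothness follows from \cite[Prop.~3.5]{D}, as each $\cL_j$ maps onto $\Hom(\cO_L^\times,E)$. So non-zero elements of $U(\mathfrak t)$ act surjectively on $X_x$. Consider the natural map to polynomial functions
\[U(\fg)\otimes_{U(\mathfrak b)}X_x\longrightarrow C^{\rm pol}(N,X_x).\]
In each degree of the root lattice it is given by a Shapovalov matrix over $U(\mathfrak t)$, whose determinant is non-zero. It is therefore surjective. The $U(\fg)$-module $C^{\rm pol}(N,U)$ has finite length, so it lies in $U(\fg)U'$ for some $U'$. Then $I_{\ol B}^G(U'\delta_B^{-1})$ contains all compactly supported locally polynomial functions $N\to U$. The $G$-translates of these span a dense subspace of $(\Ind_{\ol B}^GU\delta_B^{-1})^{\an}$. This proves (b).

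\medskip\noindent(c) By (a), (b) and (\ref{Van}), we obtain a map $\cV_1^{\an}\to\Pi_\infty[\fm_y^s]$. The only constituent of $\bI_{\ol B}^G(\alpha,\lambda)$ which embeds in $\Pi_\infty[\fm_y]$ is $\St^\infty_n(\alpha,\lambda)$ \cite[Lem.~4.6 and proof of Prop.~4.7]{D}. The same then holds for $\Pi_\infty[\fm_y^s]$. So our map kills $\cV_0^{\an}$. For the same reason, a map $\sC(\alpha,\lambda,\cL)\to\Pi_\infty[\fm_y^s]$ vanishing on $\St_n^\infty(\alpha,\lambda)$ is zero.

The map we have built extends the given embedding, since both correspond to $w$. It is therefore unique, and it is killed by $\fm_y$. It is injective by Proposition \ref{soclean}.\qed

\begin{thebibliography}{CDHN}\small
\bibitem[AHV]{AHV} N. Abe, G. Henniart, M.-F. Vign\'eras, \emph{Modulo $p$ representations of reductive $p$-adic groups: functorial properties}, Trans. AMS 371 (2019).
\bibitem[BGW]{BGW} D. Barrera Salazar, A. Graham, C. Williams, \emph{The non-abelian Leopoldt conjecture and equalities of $\cL$-invariants}, arXiv:2603.18961.
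\bibitem[BG]{BG} F. Bergunde, L. Gehrmann, \emph{Leading terms of anticyclotomic Stickelberger elements and $p$-adic periods}, Trans. AMS 370 (2018).
\bibitem[Br1]{Br10} C. Breuil, \emph{S\'erie sp\'eciale $p$-adique et cohomologie \'etale compl\'et\'ee}, Ast\'erisque 331 (2010).
\bibitem[Br2]{Br15} C. Breuil, \emph{Vers le socle localement analytique pour $\GL_n$ II}, Math. Ann. 361 (2015).
\bibitem[BD]{BD} C. Breuil, Y. Ding, \emph{Higher $\cL$-invariants for $\GL_3(\Q_p)$ and local-global compatibility}, Camb. J. Math. 8 (2020).
\bibitem[BHS]{BHS} C. Breuil, E. Hellmann, B. Schraen, \emph{Une interpr\'etation modulaire de la vari\'et\'e trianguline}, Math. Ann. 367 (2017).
\bibitem[BH]{BH} C. Breuil, F. Herzig, \emph{Ordinary representations of $G(\Q_p)$ and fundamental algebraic representations}, Duke Math. J. 164 (2015).
\bibitem[CEG+]{CEG} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\=unas, S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016).
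\bibitem[Ca]{Cas} W. Casselman, \emph{The unramified principal series of $p$-adic groups I}, Compositio Math. 40 (1980).
\bibitem[CDHN]{CDHN} P. Colmez, G. Dospinescu, J. Hauseux, W. Nizio{\l}, \emph{$p$-adic \'etale cohomology of period domains}, Math. Ann. 381 (2021).
\bibitem[D1]{D} Y. Ding, \emph{Simple $\cL$-invariants for $\GL_n$}, Trans. AMS 372 (2019); numbering as in arXiv:1807.10862.
\bibitem[D2]{D24} Y. Ding, \emph{Towards the wall-crossing of locally $\Q_p$-analytic representations of $\GL_n(K)$ for a $p$-adic field $K$}, arXiv:2404.06315.
\bibitem[E1]{EmJ} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups II}, preprint.
\bibitem[E2]{EmO} M. Emerton, \emph{Ordinary parts of admissible representations of $p$-adic reductive groups I, II}, Ast\'erisque 331 (2010).
\bibitem[Ge]{Geh} L. Gehrmann, \emph{Automorphic $\cL$-invariants for reductive groups}, J. reine angew. Math. 779 (2021).
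\bibitem[GR]{GR} L. Gehrmann, G. Rosso, \emph{Big principal series, $p$-adic families and $\cL$-invariants}, Compositio Math. 158 (2022).
\bibitem[GK]{GK} E. Grosse-Kl\"onne, \emph{On special representations of $p$-adic reductive groups}, Duke Math. J. 163 (2014).
\bibitem[SGA2]{SGA} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.
\bibitem[Ha]{Hau} J. Hauseux, \emph{Extensions entre s\'eries principales $p$-adiques et modulo $p$ de $G(F)$}, J. Inst. Math. Jussieu 15 (2016).
\bibitem[He1]{He1} Y. He, \emph{Parabolic simple $\mathscr L$-invariants}, arXiv:2211.10847.
\bibitem[He2]{He2} Y. He, \emph{Towards the $p$-adic Hodge parameters in semistable representations of $\GL_n(\Q_p)$}, arXiv:2604.01846.
\bibitem[Her]{Her} F. Herzig, \emph{The classification of irreducible admissible mod $p$ representations of a $p$-adic $\GL_n$}, Invent. Math. 186 (2011).
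\bibitem[JLS]{JLS} A. Jena, A. Lahiri, M. Strauch, \emph{Translation functors for locally analytic representations}, arXiv:2107.08493.
\bibitem[KPX]{KPX} K. Kedlaya, J. Pottharst, L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. AMS 27 (2014).
\bibitem[Ma]{Man} J. Manning, \emph{Patching and multiplicity $2^k$ for Shimura curves}, Algebra Number Theory 15 (2021).
\bibitem[Mo]{Moo} C. Moore, \emph{Group extensions of $p$-adic and adelic linear groups}, Publ. Math. IH\'ES 35 (1968).
\bibitem[OS]{OS} S. Orlik, M. Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. AMS 28 (2015).
\bibitem[PS]{PS} C. Peskine, L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973).
\bibitem[Q]{Qi} Z. Qian, \emph{On $\mathrm{Ext}^\bullet$ between locally analytic generalized Steinberg with applications}, arXiv:2512.24279.
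\bibitem[SS]{SS} P. Schneider, U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).
\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem[Sp]{Sp} M. Spie{\ss}, \emph{On special zeros of $p$-adic $L$-functions of Hilbert modular forms}, Invent. Math. 196 (2014).
\bibitem[V]{Vig} M.-F. Vign\'eras, \emph{Alg\`ebres de Hecke affines g\'en\'eriques}, Represent. Theory 10 (2006).
\end{thebibliography}
\end{document}
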